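\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Symmetrization with Robin boundary conditions]{Symmetrization for Monge-Amp\`ere and $2$-Hessian equations with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a pointwise Talenti comparison theorem for the Monge-Amp\`ere equation with a Robin boundary condition. It holds in every dimension and for every integrable right hand side, although its counterpart for the Laplacian is false. We deduce a Bossel-Daners inequality with an explicit remainder: among convex domains of given mean width, the ball is the only minimizer of the Robin eigenvalue of the Monge-Amp\`ere operator. We also prove the Bossel-Daners inequality for the $2$-Hessian operator among convex domains of given surface area, without assuming that the level sets of the eigenfunction are convex.
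\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Our subject is the Robin problem for the Hessian equations,
\begin{align}
\sigma_k(D^2u)&=f\quad\mbox{in }\Omega,\label{1.1}\\
D_\nu u+\beta u&=0\quad\mbox{on }\partial\Omega.\label{1.2}
\end{align}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with outer unit normal $\nu$, $\beta$ is a positive constant, and $\sigma_k(D^2u)$ is the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. Thus $k=1$ gives the Laplacian and $k=n$ the Monge-Amp\`ere operator. A function $u$ is called admissible if $D^2u$ lies in the convex cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We write $B_r$ for the ball of radius $r$ centred at the origin, $\omega_n=|B_1|$, and $d\xi$ for the uniform probability measure on $\Sph$.

We shall compare \eqref{1.1}-\eqref{1.2} with the same problem in a ball. For $k=n$ the size of a bounded nonempty set $E$ is measured by its mean radius,
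\[
\cR(E)=\int_{\Sph}\sup_{x\in E}\,x\cdot\xi\;d\xi,
\]
which is half the mean width of its convex hull. For measurable $E$, Urysohn's inequality \cite{Sch} states that
\begin{equation}\label{Ury}
|E|\le\omega_n\cR(E)^n,
\end{equation}
and the only convex bodies giving equality are balls. With $R=\cR(\Omega)$, the symmetrization of $u\in C^0(\bar\Omega)$ is the radial function
\[
u^\star(x)=\inf\{t\ge\min u:\ \cR(\{u\le t\})\ge|x|\},\qquad x\in\bar B_R .
\]
Given $0\le f\in L^1(\Omega)$, we extend $f$ by zero and let $f^\sharp$ be its usual symmetric decreasing rearrangement. By \eqref{Ury}, $f^\sharp$ vanishes outside $B_R$. The radial convex solution of $\det D^2w=f^\sharp$ in $B_R$ which satisfies \eqref{1.2} is
\begin{equation}\label{w}
w(r)=-\frac{m(R)}{\beta}-\int_r^Rm(s)\,ds,\qquad m(r)=\Big(\frac1{\omega_n}\int_{B_r}f^\sharp\Big)^{1/n},
\end{equation}
where $r=|x|$. Our first result applies to supersolutions, and it allows an arbitrary oblique direction in place of $\nu$.

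\begin{Theorem}\label{Th1.1}
Let $\Omega$ be a bounded $C^1$ domain, $R=\cR(\Omega)$, $0\le f\in L^1(\Omega)$, and let $\gamma$ be a unit vector field on $\partial\Omega$ with $\gamma\cdot\nu\ge0$. Suppose that $u\in C^2(\Omega)\cap C^1(\bar\Omega)$ satisfies
\begin{align}
\det D^2u&\le f\quad\mbox{on }\{x\in\Omega:\ D^2u(x)\ge0\},\label{super}\\
D_\gamma u+\beta u&\ge0\quad\mbox{on }\partial\Omega.\label{superb}
\end{align}
Then $u^\star\ge w$ in $\bar B_R$. In particular,
\begin{equation}\label{distr}
|\{u\le t\}|\le|\{w\le t\}|\quad\mbox{for all }t<0 .
\end{equation}
\end{Theorem}

Equality holds when $\Omega=B_R$ and $u=w$. Consequently, for convex solutions of \eqref{1.1}-\eqref{1.2} with $k=n$, every $L^p$ norm of $u$, $1\le p\le\infty$, is bounded by that of $w$. Since neither $u$ nor $\Omega$ is assumed convex, Theorem \ref{Th1.1} also yields the best constant in the Aleksandrov-Bakel'man maximum principle for oblique Robin conditions; see Corollary \ref{Cor2.1}.

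Next we turn to the eigenvalue problem
\begin{equation}\label{EV}
\sigma_k(D^2u)=\lambda(-u)^k\ \mbox{ in }\Omega,\qquad D_\nu u+\beta u=0\ \mbox{ on }\partial\Omega .
\end{equation}
When $\Omega$ is smooth and uniformly convex, there is exactly one number $\lambda=\lambda_k(\Omega,\beta)$ for which \eqref{EV} has a negative admissible solution; see Lemma \ref{L3.1}. For $k=1$, the theorem of Bossel \cite{Bo} and Daners \cite{Da} asserts that balls minimize this number among domains of given volume. We have the following analogues for $k=n$ and $k=2$.

\begin{Theorem}\label{Th1.2}
Let $\Omega\subset\R^n$ be a smooth, bounded, uniformly convex domain, and let $B_R$ have the same mean width as $\Omega$. Then for every $\beta>0$,
\begin{equation}\label{FKn}
\lambda_n(\Omega,\beta)\ge\lambda_n(B_R,\beta)\Big[1+\frac{1}{(1+\beta R)^{n+1}}\Big(1-\frac{|\Omega|}{|B_R|}\Big)\Big].
\end{equation}
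In particular $\lambda_n(\Omega,\beta)\ge\lambda_n(B_R,\beta)$, with equality only if $\Omega$ is a ball.
\end{Theorem}

\begin{Theorem}\label{Th1.3}
Let $\Omega\subset\R^n$, $n\ge3$, be a smooth, bounded, uniformly convex domain, and let $B_R$ have the same surface area as $\Omega$. Then for every $\beta>0$,
\[
\lambda_2(\Omega,\beta)\ge\lambda_2(B_R,\beta),
\]
with equality only if $\Omega$ is a ball.
\end{Theorem}

In the plane the two constraints coincide, so the case $k=n=2$ belongs to Theorem \ref{Th1.2}. Together with \cite{Bo,Da}, these theorems cover every Hessian operator in dimensions two and three. We do not treat the cases $3\le k\le n-1$; the obstruction is described at the end of Section \ref{S4}.

For the Dirichlet problem, pointwise comparison with radial solutions goes back to Talenti, who treated linear equations in \cite{Ta1} and the planar Monge-Amp\`ere equation in \cite{Ta2}. Tso \cite{Tso} extended the method to Hessian equations with convex level sets, using symmetrization with respect to quermassintegrals, and it was developed further in \cite{Tr,Ga}. The constraints in Theorems \ref{Th1.2} and \ref{Th1.3} are the ones occurring in those papers. Volume is not the natural constraint when $k=n$, since at given volume balls \emph{maximize} the Dirichlet eigenvalue of the Monge-Amp\`ere operator \cite{BNT}.

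Under a Robin condition the solution is not constant on the boundary, so its level sets meet $\partial\Omega$. This changes the picture already for $k=1$. Alvino, Nitsch and Trombetti \cite{ANT} proved comparison of certain Lorentz norms, and pointwise comparison when $n=2$ and $f=1$. They also gave examples showing that pointwise comparison fails in general. Extensions to the $p$-Laplacian are in \cite{AGM}, the Bossel-Daners inequality for that operator is in \cite{BD}, and the Laplacian with drift is considered in \cite{HR}. For $k\ge2$, classical solvability of \eqref{1.1}-\eqref{1.2} is due to Lions, Trudinger and Urbas \cite{LTU} when $k=n$ and to Ma and Qiu \cite{MQ} in general. Concavity properties of solutions, for $k=2$ and large $\beta$, were studied recently in \cite{SSZ}. To our knowledge, no comparison theorem or Faber-Krahn inequality of the above type was known for any $k\ge2$. An additional difficulty in this range is that \eqref{1.2} is not the natural boundary condition of the Hessian energy.

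The paper is arranged as follows. In Section \ref{S2} we prove Theorem \ref{Th1.1}. We start from the gradient image argument used for oblique problems in \cite[Theorem 2.1]{LTU}, and from the use of support functions of level sets as in \cite{Ta2,Tso}. The new step is to follow each direction separately, and to stop it when the slope of $u$ in that direction reaches $\beta|u|$. In Section \ref{S3} we construct the eigenfunctions and prove Theorem \ref{Th1.2}. In Section \ref{S4} we prove Theorem \ref{Th1.3}, by adapting the level set method of \cite{Bo,Da,BD} to the total mean curvature of sets with edges.

\section{Comparison estimates}\label{S2}

Throughout this section the hypotheses of Theorem \ref{Th1.1} are in force. Since $w\le0$, we may assume that $t_0:=\min u<0$. Let $K$ be the convex hull of $\bar\Omega$, and let $\hat u$ be the supremum on $K$ of the affine functions which lie below $u$ in $\bar\Omega$. For $t\ge t_0$ and $\xi\in\Sph$ we set
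\[
E_t=\{x\in K:\ \hat u(x)\le t\},\qquad h(t,\xi)=\max_{x\in E_t}x\cdot\xi,\qquad r(t)=\cR(E_t).
\]
The sets $E_t$ are compact and convex, they contain $\{u\le t\}$, and $r(t)\le R$. By the convexity and lower semicontinuity of $\hat u$, the functions $h(\cdot,\xi)$ and $r$ are concave, non-decreasing and continuous on $[t_0,\infty)$. For $t>t_0$ their right derivatives $h'$ and $r'$ with respect to $t$ are finite, and $r'=\int h'\,d\xi$. We define the slope of $u$ at level $t$ in the direction $\xi$ by
\[
s(t,\xi)=1/h'(t,\xi)\in(0,\infty].
\]
It is non-decreasing in $t$. Finally we let $\mathcal C=\{x\in\Omega:\ D^2u(x)\ge0\}$.

The boundary condition is used only in the following lemma.

\begin{Lemma}\label{L2.1}
Let $t_0<t<0$, $\xi\in\Sph$ and $0\le\sigma<\min\{s(t,\xi),\beta|t|\}$. Then $\sigma\xi\in Du(\mathcal C\cap E_t)$.
\end{Lemma}

\begin{proof}
Put $p=\sigma\xi$, let $x$ minimize $u(y)-p\cdot y$ over $y\in\bar\Omega$, and set $t_1=u(x)$. We claim that $t_1\le t$. Choose $y\in E_t$ with $y\cdot\xi=h(t,\xi)$. The definition of $\hat u$ gives $t_1+p\cdot(y-x)\le\hat u(y)\le t$. If $t_1>t$, then since $x\in E_{t_1}$ and $h$ is concave in $t$,
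\[
t_1-t\le\sigma\,[h(t_1,\xi)-h(t,\xi)]\le\sigma h'(t,\xi)(t_1-t)<t_1-t .
\]
This is impossible, so the claim holds and $x\in E_t$.

If $x\in\partial\Omega$, then $p=Du(x)+c\nu(x)$ for some $c\ge0$. By \eqref{superb},
\[
\sigma\ge p\cdot\gamma(x)\ge D_\gamma u(x)\ge-\beta t_1\ge\beta|t|,
\]
contrary to assumption. Hence $x$ is an interior minimum point, so that $Du(x)=p$ and $D^2u(x)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1.1}]
For $t_0<t<0$ let
\[
A_t=\{\xi\in\Sph:\ s(t,\xi)<\beta|t|\},\qquad\theta(t)=\int_{A_t}d\xi .
\]
As $t$ increases, $s(t,\xi)$ does not decrease while $\beta|t|$ decreases. So for each $\xi$ there is a level $\tau(\xi)\in[t_0,0]$ such that $\xi\in A_t$ for $t_0<t<\tau(\xi)$ and $\xi\notin A_t$ for $\tau(\xi)<t<0$. The functions $s$ and $\tau$ are Borel measurable. We estimate $\theta$ and $\tau$ separately.

\smallskip
\textbf{Step 1.} We show that
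\begin{equation}\label{theta}
\theta(t)\le m(r(t))\,r'(t)\quad\mbox{for }t_0<t<0 .
\end{equation}
By Lemma \ref{L2.1}, the area formula and \eqref{super},
\[
\omega_n\int_{\Sph}\min\{s(t,\xi),\beta|t|\}^n\,d\xi\le|Du(\mathcal C\cap E_t)|\le\int_{\Omega\cap E_t}f .
\]
Since $|E_t|\le|B_{r(t)}|$ by \eqref{Ury}, the last integral is at most $\int_{B_{r(t)}}f^\sharp=\omega_n\,m(r(t))^n$.

We may suppose $\theta(t)>0$. The integrand on the left is less than $(\beta|t|)^n$ on $A_t$ and equal to $(\beta|t|)^n$ elsewhere. Its mean over $A_t$ therefore does not exceed its mean over the whole sphere, that is,
\[
\frac1{\theta(t)}\int_{A_t}s(t,\xi)^n\,d\xi\le m(r(t))^n .
\]
In particular $m(r(t))>0$. Jensen's inequality on $A_t$ now gives
\[
r'(t)\ge\int_{A_t}\frac{d\xi}{s(t,\xi)}\ge\theta(t)\Big(\frac1{\theta(t)}\int_{A_t}s(t,\xi)^n\,d\xi\Big)^{-1/n}\ge\frac{\theta(t)}{m(r(t))},
\]
which is \eqref{theta}.

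\smallskip
\textbf{Step 2.} We show that
\begin{equation}\label{tau}
\int_{\Sph}|\tau(\xi)|\,d\xi\le\frac{m(R)}{\beta}.
\end{equation}
Let $0\le\sigma<\beta|\tau(\xi)|$, and choose $t\in(\tau(\xi),0)$ with $\sigma<\beta|t|$. Then $\xi\notin A_t$, so $\sigma<\beta|t|\le s(t,\xi)$, and Lemma \ref{L2.1} gives $\sigma\xi\in Du(\mathcal C)$. Hence
\[
\omega_n\int_{\Sph}(\beta|\tau|)^n\,d\xi\le|Du(\mathcal C)|\le\int_\Omega f=\omega_n\,m(R)^n,
\]
and \eqref{tau} follows from H\"older's inequality.

\smallskip
\textbf{Step 3.} Let $t_0\le t<0$. For each $\xi$ we have $|t|\le|\tau(\xi)|+(\tau(\xi)-t)^+$. The last term is the length of the set of levels $t'\in(t,0)$ for which $\xi\in A_{t'}$. Integrating in $\xi$ and using \eqref{theta} and \eqref{tau}, we obtain
\[
|t|\le\frac{m(R)}\beta+\int_t^0\theta(t')\,dt'\le\frac{m(R)}\beta+\int_{r(t)}^Rm(s)\,ds=-w(r(t)).
\]
Since $w$ is non-decreasing and $\cR(\{u\le t\})\le r(t)$, it follows that
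\[
w\big(\cR(\{u\le t\})\big)\le t .
\]
This inequality is trivial for $t\ge0$, so it holds for all $t\ge t_0$, and therefore $u^\star\ge w$. It also shows that $\{w\le t\}$ contains the ball of radius $\cR(\{u\le t\})$, so \eqref{distr} follows from \eqref{Ury}.
\end{proof}

From $\min u\ge w(0)$ and $m\le m(R)$ we obtain a maximum principle.

\begin{Corollary}\label{Cor2.1}
Under the hypotheses of Theorem \ref{Th1.1},
\begin{equation}\label{ABP}
\sup_\Omega(-u)\le\Big(\cR(\Omega)+\frac1\beta\Big)\Big(\frac1{\omega_n}\int_\Omega f\Big)^{1/n}.
\end{equation}
\end{Corollary}

The constant in \eqref{ABP} is optimal, as one sees from \eqref{w} by letting $f$ concentrate at the centre of a ball. If $[a^{ij}]>0$ and $\det[a^{ij}]\ge n^{-n}$, then $\det D^2u\le(a^{ij}D_{ij}u)^n$ wherever $D^2u\ge0$. Thus Theorem \ref{Th1.1} and Corollary \ref{Cor2.1} apply to solutions of linear inequalities $a^{ij}D_{ij}u\le g$, with $f=(g^+)^n$.

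\section{Existence and eigenvalue estimates}\label{S3}

In this section we first construct the eigenfunctions. We use the following known facts, for a smooth, bounded, uniformly convex domain $\Omega$ and $2\le k\le n$.

\begin{itemize}
\item[(a)] For every positive $f\in C^\infty(\bar\Omega)$, problem \eqref{1.1}-\eqref{1.2} has an admissible solution in $C^\infty(\bar\Omega)$; see \cite{LTU,MQ}.
\item[(b)] Let $f=f(z)$ be smooth and positive on a compact interval $J$, and let $u\in C^\infty(\bar\Omega)$ be an admissible solution of $\sigma_k(D^2u)=f(u)$ and \eqref{1.2} with values in $J$. Then each norm $|u|_{C^l(\bar\Omega)}$ is bounded in terms of $n,k,l,\Omega,\beta,J$, $\inf_Jf$ and bounds for $f$ and finitely many of its derivatives. The first and second derivative bounds are in \cite{MQX,MQ}, and the higher ones follow from \cite{LT} and the Schauder theory.
\end{itemize}

The construction follows that of Lions \cite{Li} and Wang \cite{Wa} for the Dirichlet problem.

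\begin{Lemma}\label{L3.1}
There is a unique $\lambda>0$ for which \eqref{EV} has an admissible solution $u\in C^\infty(\bar\Omega)$ with $u<0$ in $\bar\Omega$. The solution is unique up to a positive factor.
\end{Lemma}

\begin{proof}
Write $F=\sigma_k^{1/k}$. Let $I$ be the set of $\mu\ge0$ for which
\begin{equation}\label{mu}
F(D^2u)=1-\mu u\ \mbox{ in }\Omega,\qquad D_\nu u+\beta u=0\ \mbox{ on }\partial\Omega
\end{equation}
has a smooth admissible solution which is negative in $\bar\Omega$. By the Hopf lemma, any function with $\Delta u>0$ which satisfies \eqref{1.2} is negative in $\bar\Omega$. Hence $0\in I$ by (a).

The set $I$ is open in $[0,\infty)$. Indeed, let $u$ be a solution and $L=F^{ij}(D^2u)D_{ij}$. By the homogeneity of $F$, the positive function $-u$ satisfies $(L+\mu)(-u)=-1$ and \eqref{1.2}. So $L+\mu$, with the boundary condition \eqref{1.2}, obeys the maximum principle and is invertible, and the implicit function theorem applies.

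The set $I$ is also bounded. Maclaurin's inequality gives $\Delta u\ge c_0F(D^2u)\ge c_0\mu(-u)$ with $c_0=c_0(n,k)>0$. Testing with the first Robin eigenfunction of the Laplacian, we obtain $c_0\mu\le\lambda_1(\Omega,\beta)$.

Let $[0,\mu^*)$ be the component of $I$ containing $0$. Take $\mu_j\uparrow\mu^*$, with corresponding solutions $u_j$, and put $N_j=\sup|u_j|$. Then $N_j\to\infty$, since otherwise (b) would give $\mu^*\in I$. The functions $z_j=u_j/N_j$ satisfy \eqref{1.2} and
\[
F(D^2z_j)=N_j^{-1}-\mu_jz_j,\qquad\min z_j=-1 .
\]
Since $\det D^2z_j\le F(D^2z_j)^n$ wherever $D^2z_j\ge0$, Corollary \ref{Cor2.1} gives $1\le C\|N_j^{-1}-\mu_jz_j\|_{L^n(\Omega)}$. As $|z_j|\le1$, it follows that $\int_\Omega|z_j|\ge c>0$ for large $j$. The Robin Green's function $G$ of $-\Delta$ has a positive lower bound, so
\[
-z_j(x)=\int_\Omega G(x,y)\Delta z_j(y)\,dy\ge c_0\mu_j\inf G\int_\Omega|z_j|\ge c'>0 .
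\]
We may now apply (b) with $J=[-1,-c']$. A subsequence of $z_j$ converges smoothly to a negative admissible solution of \eqref{EV}, with $\lambda=(\mu^*)^k$.

For uniqueness, let $(\lambda,u)$ and $(\tilde\lambda,\tilde u)$ be two solutions with $\tilde\lambda\ge\lambda$. Multiply $\tilde u$ by a positive constant so that $\max(\tilde u-u)=0$. Then $F(D^2\tilde u)\ge F(D^2u)$, so $\tilde u-u$ is a subsolution of a linear elliptic equation. By \eqref{1.2}, its normal derivative vanishes at any boundary point where it is zero. The strong maximum principle and the Hopf lemma give $\tilde u=u$, and hence $\tilde\lambda=\lambda$.
\end{proof}

By uniqueness, the eigenfunctions of a ball are radial. Theorem \ref{Th1.2} is a special case of the following estimate for supersolutions.

\begin{Theorem}\label{Th3.1}
Let $\Omega$, $R$ and $\gamma$ be as in Theorem \ref{Th1.1}, and let $\lambda\ge0$. Suppose that a negative function $u\in C^2(\Omega)\cap C^1(\bar\Omega)$ satisfies \eqref{super}-\eqref{superb} with $f=\lambda(-u)^n$. Then $\lambda$ is at least the right hand side of \eqref{FKn}.
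\end{Theorem}

\begin{proof}
Let $w$ and $m$ be given by \eqref{w}, put $\psi=-w$, and define $\rho\le R$ by $|B_\rho|=|\Omega|$. Since $w(0)\le\min u<0$, we have $m(R)>0$, so $\psi>0$ on $[0,R]$. By \eqref{distr},
\begin{equation}\label{fsharp}
f^\sharp\le\lambda\psi^n\ \mbox{ a.e. in }B_\rho,\qquad f^\sharp=0\ \mbox{ outside }B_\rho .
\end{equation}
Let $\lambda_0=\lambda_n(B_R,\beta)$, and let $-\phi$ be a corresponding eigenfunction. Then $\phi$ is positive and decreasing, and
\begin{equation}\label{phi}
\phi(r)=\frac{m_0(R)}\beta+\int_r^Rm_0(s)\,ds,\qquad m_0(r)=\Big(\frac{\lambda_0}{\omega_n}\int_{B_r}\phi^n\Big)^{1/n}.
\end{equation}
We normalize $\phi$ so that $\psi\le\phi$, with equality at some $r_1\in[0,R]$.

Put $\kappa=(\lambda/\lambda_0)^{1/n}$. From \eqref{fsharp} we have $m(r)\le\kappa\,m_0(\min\{r,\rho\})$. Comparing \eqref{w} with \eqref{phi}, we obtain
\[
\phi(r_1)=\psi(r_1)\le\kappa\Big[\phi(r_1)-\frac{m_0(R)-m_0(\rho)}\beta\Big]\le\kappa(1-\delta)\phi(r_1),
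\]
where
\[
\delta=\frac{m_0(R)-m_0(\rho)}{\beta\phi(0)}\in[0,1).
\]
Therefore $\lambda/\lambda_0\ge(1-\delta)^{-n}\ge1+n\delta$.

It remains to estimate $\delta$. Let $q=\phi(R)/\phi(0)$. By \eqref{phi}, $m_0(R)=\beta\phi(R)$ and $\phi(0)\le\phi(R)+Rm_0(R)$, so that $q\ge(1+\beta R)^{-1}$. Using $n(1-y)\ge1-y^n$ for $0\le y\le1$, we find
\[
n\delta=nq\Big(1-\frac{m_0(\rho)}{m_0(R)}\Big)\ge q\,\frac{\int_{B_R\setminus B_\rho}\phi^n}{\int_{B_R}\phi^n}\ge q^{n+1}\Big(1-\frac{|\Omega|}{|B_R|}\Big).
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1.2}]
Apply Theorem \ref{Th3.1}, with $\gamma=\nu$, to the eigenfunction from Lemma \ref{L3.1}. If $\lambda_n(\Omega,\beta)=\lambda_n(B_R,\beta)$, then \eqref{FKn} forces equality in \eqref{Ury}, so $\Omega$ is a ball.
\end{proof}

\section{The $2$-Hessian equation}\label{S4}

We now take $k=2$ and $n\ge3$. The eigenfunction $u$ need not be convex, and the gradient image is replaced by a flux. We write $\lambda=\lambda_2(\Omega,\beta)$ and
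\[
v=-\log(-u),\qquad t_0=\min v,\qquad t_1=\max v,\qquad T=(\Delta v)I-D^2v .
\]
Since $D^2u=e^{-v}(D^2v-Dv\otimes Dv)$, problem \eqref{EV} becomes
\begin{equation}\label{veq}
\sigma_2(D^2v)-T(Dv,Dv)=\lambda\ \mbox{ in }\Omega,\qquad D_\nu v=\beta\ \mbox{ on }\partial\Omega .
\end{equation}
We denote by $\nabla$, $\Delta_\partial$ and $\II$ the gradient, Laplacian and second fundamental form of $\partial\Omega$. The letter $H$ stands for the sum of the principal curvatures of a hypersurface, taken positive for spheres. Where $Dv\neq0$, the level sets of $v$ satisfy $T(Dv,Dv)=|Dv|^3H$. Moreover $H>0$ there, because $(\Delta u)I-D^2u>0$ for admissible $u$.

We call $t>t_0$ regular if it is a regular value both of $v$ and of $v|_{\partial\Omega}$. By Sard's theorem the regular values form an open set of full measure in $(t_0,\infty)$, and they include all $t>t_1$. In this section we set
\begin{gather*}
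E_t=\{x\in\Omega:\ v<t\},\qquad S_t=\{x\in\Omega:\ v=t\},\\
W_t=\{x\in\partial\Omega:\ v<t\},\qquad\Lambda_t=\{x\in\partial\Omega:\ v=t\}.
\end{gather*}
For regular $t$, the boundary of $E_t$ consists of the smooth pieces $S_t$ and $W_t$, which meet along the edge $\Lambda_t$. On $\Lambda_t$ their outer normals make an angle $\alpha\in(0,\pi/2)$, and by \eqref{veq},
\begin{equation}\label{alpha}
|\nabla v|=\beta\tan\alpha .
\end{equation}
We introduce the nonnegative quantities
\begin{gather*}
a(t)=\int_{S_t}|Dv|^2H,\qquad b(t)=\int_{S_t}\frac H{|Dv|},\qquad c(t)=\int_{S_t}H,\\
e(t)=\int_{W_t}H+\int_{\Lambda_t}\alpha .
\end{gather*}
Thus $c+e$ is the total mean curvature of $\partial E_t$, including the contribution of the edge. We also let $P(t)=|\partial E_t|$ and define $r(t)$ by $|\partial B_{r(t)}|=P(t)$. The total mean curvature of $\partial B_r$ is
\[
M(r)=n(n-1)\omega_nr^{n-2}=\frac d{dr}|\partial B_r| .
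\]

We shall use the Minkowski inequality for outward minimizing sets, which rests on the work of Huisken and Ilmanen \cite{HI}; see \cite{FS,AFM}. It states the following. Let $E\subset\R^n$, $n\ge3$, be a smooth bounded domain such that every bounded set containing $E$ has perimeter at least $|\partial E|$. Then
\begin{equation}\label{Mink}
\int_{\partial E}H\ge M(r),\qquad\mbox{where }|\partial B_r|=|\partial E| .
\end{equation}

\begin{Lemma}\label{L4.1}
The function $P$ is non-decreasing on the set of regular values. At each regular value,
\begin{equation}\label{geo}
P'(t)\ge b(t),\qquad c(t)+e(t)\ge M(r(t)).
\end{equation}
\end{Lemma}

\begin{proof}
Let $t$ be regular. As $t$ varies, $S_t$ moves with normal speed $1/|Dv|$, and $\Lambda_t$ moves in $\partial\Omega$ with speed $1/|\nabla v|$. The first variation formula gives
\[
P'(t)=b(t)+\int_{\Lambda_t}\frac{1-\cos\alpha}{|\nabla v|}\ge b(t).
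\]

For the other assertions we round off the edge. Let $\zeta\in C^\infty(\bar\Omega)$ be a convex defining function of $\Omega$, and put $\eta=u+e^{-t}$, so that $E_t=\{\max(\eta,\zeta)<0\}$. Fix a smooth convex function $\chi$ on $\R$ with $\chi(y)=|y|$ for $|y|\ge1$, and set
\[
z=\frac12\Big[\eta+\zeta+\epsilon\chi\Big(\frac{\eta-\zeta}\epsilon\Big)\Big],\qquad E^\epsilon=\{z<0\}\subset E_t .
\]
The matrix $D^2z$ is a convex combination of $D^2u$ and $D^2\zeta$ plus a nonnegative matrix. Hence $D^2z\in\bar\Gamma_2$, which implies $|D^2z|\le\Delta z$.

For small $\epsilon$ the set $E^\epsilon$ is smooth, $Dz\ne0$ on its boundary, and it differs from $E_t$ only within distance $O(\epsilon)$ of $\Lambda_t$. Near $\Lambda_t$ we may use $(\eta,\zeta)$ as transversal coordinates. In these coordinates the rounded part of $\partial E^\epsilon$ is the product of $\Lambda_t$ with a fixed convex arc dilated by $\epsilon$. This part has area $O(\epsilon)$. Its mean curvature is, up to a bounded error, the curvature of its sections by the planes normal to $\Lambda_t$, and these sections turn through the angle $\alpha+o(1)$. Consequently, as $\epsilon\to0$,
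\begin{equation}\label{conv}
|\partial E^\epsilon|\to P(t),\qquad\int_{\partial E^\epsilon}H\to c(t)+e(t).
\end{equation}

For $\delta>0$ let $Z=Dz/\sqrt{\delta^2+|Dz|^2}$. Then $|Z|\le1$, and $\dv Z\ge0$ in $\Omega$ because $|D^2z|\le\Delta z$. Let $E'$ be a component of $E^\epsilon$, or $E^\epsilon$ itself, and let $Q\supset E'$ be a bounded set of finite perimeter. Intersection with a convex set does not increase perimeter, so
\[
\operatorname{Per}(Q)\ge\operatorname{Per}(Q\cap\Omega)\ge\int_{Q\cap\Omega}\dv Z\ge\int_{E'}\dv Z=\int_{\partial E'}|Z| .
\]
Letting $\delta\to0$, we obtain $\operatorname{Per}(Q)\ge|\partial E'|$.

Taking $E'=E^\epsilon$ and $Q=E_{t'}$, with $t'>t$ regular, and using \eqref{conv}, we get $P(t)\le P(t')$. Moreover \eqref{Mink} applies to each component of $E^\epsilon$. Its right hand side is a constant times $|\partial E|^{(n-2)/(n-1)}$, which is subadditive in the area, so it holds for $E^\epsilon$ as well. By \eqref{conv}, this gives the second inequality in \eqref{geo}.
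\end{proof}

In particular $r(t)\le R$, with equality for $t>t_1$. The next lemma shows that the flux through $W_t$ controls the curvature of both $W_t$ and the edge. The boundary identity in its proof is of Reilly type; compare \cite{QX}.

\begin{Lemma}\label{L4.2}
For regular $t$ we have
\begin{equation}\label{flux}
2\lambda|E_t|\ge a(t)+\beta^2e(t)-2\int_{t_0}^ta(s)\,ds .
\end{equation}
\end{Lemma}

\begin{proof}
We integrate \eqref{veq} over $E_t$. Since $2\sigma_2(D^2v)=\dv(TDv)$, the divergence theorem and the coarea formula give
\[
2\lambda|E_t|=a(t)+\int_{W_t}T(Dv,\nu)-2\int_{t_0}^ta(s)\,ds .
\]
On $\partial\Omega$ we have $\Delta v-D_{\nu\nu}v=\Delta_\partial v+\beta H$. Tangential differentiation of $D_\nu v=\beta$ gives $D^2v(\nabla v,\nu)=-\II(\nabla v,\nabla v)$. Hence, by the convexity of $\Omega$,
\begin{equation}\label{wall}
T(Dv,\nu)=\beta^2H+\beta\Delta_\partial v+\II(\nabla v,\nabla v)\ge\beta^2H+\beta\Delta_\partial v .
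\end{equation}
By \eqref{alpha},
\[
\int_{W_t}\Delta_\partial v=\int_{\Lambda_t}|\nabla v|=\beta\int_{\Lambda_t}\tan\alpha\ge\beta\int_{\Lambda_t}\alpha .
\]
Thus $\int_{W_t}T(Dv,\nu)\ge\beta^2e(t)$, and \eqref{flux} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1.3}]
Let $\lambda_0=\lambda_2(B_R,\beta)$, let $U$ be a radial eigenfunction in $B_R$, and put $g=U'/(-U)$. Then $g(0)=0$, $g'(0)>0$ and $g(R)=\beta$, and $g>0$ on $(0,R]$ by admissibility. For radial functions, \eqref{veq} reads
\[
g'=g^2+\frac{\lambda_0r}{(n-1)g}-\frac{(n-2)g}{2r}.
\]
At a first zero of $g'$ we would have $g''\le0$, whereas differentiation of this equation gives
\[
g''=\frac{\lambda_0}{(n-1)g}+\frac{(n-2)g}{2r^2}>0 .
\]
Therefore $g$ is increasing and $0\le g\le\beta$. Integrating \eqref{veq} over $B_r$, as in Lemma \ref{L4.2}, we also have
\begin{equation}\label{rad}
2\lambda_0|B_r|=g(r)^2M(r)-2\Psi(r),\qquad\Psi(r)=\int_0^rg^3M\,ds .
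\end{equation}

From now on $g$ stands for $g(r(t))$. By Lemma \ref{L4.1}, the function $\Psi(r(t))$ is non-decreasing on the regular values, and its derivative there is $g^3P'\ge g^3b$. Hence $\Psi(r(t))\ge\int_{t_0}^tg^3b\,ds$, and \eqref{rad} and \eqref{geo} yield
\begin{equation}\label{rad2}
2\lambda_0|B_{r(t)}|\le g^2(c+e)-2\int_{t_0}^tg^3b\,ds .
\end{equation}
The functions $a$ and $g^3b$ are integrable, and they vanish for $t>t_1$. So
\[
X(t)=\int_{t_0}^t(a-g^3b)\,ds
\]
is absolutely continuous and bounded, with $X(t_0)=0$. Subtracting \eqref{flux} from \eqref{rad2} and using $g\le\beta$, we obtain for regular $t$
\[
2\lambda_0|B_{r(t)}|-2\lambda|E_t|\le g^2c-a+2X .
\]
The inequality of arithmetic and geometric means gives $3g^2\le|Dv|^2+2g^3/|Dv|$ on $S_t$. Multiplying by $H$ and integrating, we get $3g^2c\le a+2g^3b$, that is, $g^2c-a\le-\frac23X'$. Consequently, for almost every $t>t_0$,
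\[
3e^{-3t}\big(\lambda_0|B_{r(t)}|-\lambda|E_t|\big)\le-\big(e^{-3t}X\big)' .
\]
The right hand side has integral zero over $(t_0,\infty)$. Hence
\begin{equation}\label{final}
(\lambda-\lambda_0)\int_{t_0}^\infty e^{-3t}|E_t|\,dt\ge\lambda_0\int_{t_0}^\infty e^{-3t}\big(|B_{r(t)}|-|E_t|\big)\,dt .
\end{equation}
By the isoperimetric inequality the last integrand is nonnegative, so $\lambda\ge\lambda_0$. For $t>t_1$ it equals $e^{-3t}(|B_R|-|\Omega|)$. Thus $\lambda=\lambda_0$ implies $|\Omega|=|B_R|$, and then $\Omega$ is a ball.
\end{proof}

We close with a comment on the range $3\le k\le n-1$. There the natural conjecture is that balls minimize $\lambda_k(\Omega,\beta)$ among convex domains with given $\int_{\partial\Omega}\sigma_{k-2}(\II)$. To repeat the argument of this section, one would need a higher order version of \eqref{Mink} for the sets $E_t$. One would also have to control the term which replaces $\II(\nabla v,\nabla v)$ in \eqref{wall}, namely $\langle N\,\II\,\nabla v,\nabla v\rangle$, where $N$ is the $(k-2)$-th Newton tensor of the tangential part of $D^2v$. The matrices $N$ and $\II$ are positive but need not commute, so this term has no evident sign. For $k=2$ we have $N=I$, and for $k=n$ the argument of Section \ref{S2} avoids boundary integrals altogether.

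\end{document}
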